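\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}_N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\bD}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
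\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Generalized $r$-matrices and Wronski maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the generalized classical Yang--Baxter equation defines a spin chain of Gaudin type. We study its spectrum for all solutions for $\mathfrak{sl}_N$ of the form $\Omega/(x-y)+\rho(x,y)$, where $\rho$ is a sum of products of rational functions of one variable. The joint eigenvalues are differential operators of order $N$.

We prove that one irreducible eigenvalue determines the spectrum on all tensor products with the same central character. The eigenvalues are its Darboux transforms and are parametrized by the fibres of a Wronski map $\PP^M\to\PP^M$. The Bethe algebra is the algebra of functions on a Schubert intersection and acts by its regular representation. This applies to a very general multiple of any external field with irreducible spectral curve.

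Rigid configurations of flags give $r$-matrices whose eigenvalues are rigid Fuchsian equations. For these we also prove a reality theorem of Shapiro type.
\end{abstract}

\section{Introduction}

Let $\fg=\mathfrak{sl}_N(\C)$ with $N\ge2$, let $\{I_a\}$ be a basis orthonormal for the trace form, and put $\Omega=\sum_aI_a\ot I_a$. Fix a finite set $S\subset\PP^1$ containing $\infty$, and write $U=\PP^1\setminus S$ and $R=\cO(U)$. By a \emph{generalized $r$-matrix} we mean a function
\begin{equation}\label{eq:r}
r(x,y)=\frac{\Omega}{x-y}+\rho(x,y)=\sum_a r_a(x,y)\ot I_a,\qquad \rho=\sum_a\rho_a\ot I_a\in(\fg\ot R)^{\ot2},
\end{equation}
that solves the generalized classical Yang--Baxter equation (GCYBE)
\[
[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]-[r^{13}(x_1,x_3),r^{32}(x_3,x_2)]=0.
\]
Skew-symmetry is not required. For instance, the solutions $y^n\Omega/(x-y)+p(x,y)$ of \cite{AMS1} with polynomial $p$ take this form after division by $y^n$.

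Abedin, Maximov and Stolin \cite{AMS1,AMS2} obtain solutions of the GCYBE from Lie algebra splittings, with a view to integrable systems. The quantum systems in question are Skrypnyk's generalized Gaudin models \cite{Sk1}. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be partitions with at most $N$ parts, of total size $|\lambda|$, and let $z_1,\dots,z_n\in U$ be distinct. On the tensor product $V_\lambda(z)=\bigotimes_iV_{\lambda_i}(z_i)$ of evaluation modules, the Hamiltonians
\begin{equation}\label{eq:H}
H_i=\sum_{j\ne i}r^{ji}(z_j,z_i)+\sum_a\Big(\rho_a(z_i,z_i)I_a+\chi\big(r_a(\cdot,z_i)\big)I_a\Big)^{(i)}
\end{equation}
commute. Here $\chi$ is a \emph{critical character} of the subalgebra $W(r)$ attached to $r$. It encodes the external magnetic field; see Section~\ref{sec:split}.

The $H_i$ lie in a larger commutative algebra, the \emph{Bethe algebra}. It is generated by the coefficients of an operator
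\[
\bD=\partial^N+B_1(u)\partial^{N-1}+\dots+B_N(u),\qquad\partial=d/du,
\]
defined in Section~\ref{sec:bethe}. A joint eigenvalue is therefore a monic element of $\cD=\C(u)[\partial]$. The basic problem is to decide which operators occur, and with what multiplicity. The next two examples summarize the earlier answers.

\begin{example}
For Yang's matrix $\Omega/(x-y)$ and zero field, Mukhin, Tarasov and Varchenko \cite{MTV1} identified the Bethe algebra on each multiplicity space with the functions on an intersection of Schubert varieties. The eigenvalues are operators with polynomial kernel. This correspondence proves the B.~and M.~Shapiro conjecture \cite{MTV1,MTV2}. For the same $r$-matrix and any simple Lie algebra, completeness theorems are proved in \cite{FFRy,Ry,Lu}.
\end{example}

\begin{example}
For a class of Cartan-invariant $r$-matrices, Skrypnyk \cite{Sk2} constructed eigenvectors by the nested Bethe ansatz. Without Cartan invariance there is in general no reference vector. Particular families in rank one have been treated by special methods, for example in \cite{SM,Sk3}.
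\end{example}

We are not aware of an earlier completeness theorem that is not tied to a particular family of $r$-matrices. The usual Bethe ansatz produces eigenvalues that factor in $\cD$. We solve the problem in the opposite case, where some eigenvalue is irreducible.

Let $D_0$ be an irreducible eigenvalue, let $\cS$ be its space of local solutions, and put $\cE=\cD/\cD D_0$. A non-zero $q\in\cE$ maps $\cS$ onto an $N$-dimensional space of functions $q\cS$. Let $D_q\in\cD$ be the monic operator with kernel $q\cS$, a Darboux transform of $D_0$. Let $\Wr(q)\in\C(u)$ be the Wronskian of the image of a fixed basis of $\cS$.

\begin{main}\label{A}
Let $r$ be a generalized $r$-matrix, $\chi$ a critical character and $d\in\mathbb Z/N\mathbb Z$. Suppose that on some $V_\lambda(z)$ with $|\lambda|\equiv d$ there is an irreducible eigenvalue $D_0$. Then for every $M\ge0$ with $M\equiv d$ there is a subspace $Q_M\subset\cE$ of dimension $M+1$ with the following properties.
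\begin{enumerate}
\item For $q\in Q_M$, the functions in $q\cS$ continue holomorphically along $U$, and $\Wr(q)$ is a polynomial of degree at most $M$. The map $\Wr\colon\PP(Q_M)\to\PP^M$ is finite of degree $N^M$.
\item Let $\lambda$ be arbitrary with $|\lambda|=M$, and let $z_1,\dots,z_n\in U$ be any distinct points. Let $\Sigma_{\lambda,z}\subset\PP(Q_M)$ be the Schubert intersection on which the orders of vanishing of $q\cS$ at each $z_i$ are at least $\lambda_{i,j}+N-j$, $1\le j\le N$. Then the Bethe algebra of $V_\lambda(z)$ is isomorphic to $\cO(\Sigma_{\lambda,z})$, and the isomorphism takes $\bD$ to $D_q$.
\item The module $V_\lambda(z)$ is isomorphic to the regular representation of this algebra and to its dual.
\end{enumerate}
\end{main}

In particular, the Bethe algebra is maximal commutative, all joint eigenspaces are one-dimensional, and the eigenlines correspond bijectively to the points of $\Sigma_{\lambda,z}$. For vector representations at generic points the spectrum is simple.

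The hypothesis can be checked on the classical level. A character $\eta$ of $W(r)$ determines a \emph{shift element} $c\in\fg\ot R$, the external field of \cite{Sk1}.

\begin{main}\label{B}
Suppose that $\det(\xi-c(u))$ is irreducible in $\C(u)[\xi]$, and let $\chi$ be a critical character. Then for all $t\in\C$ outside a countable set, Theorem~\ref{A} applies to $\chi+t\eta$ and every $d$.
\end{main}

Everything becomes explicit for the $r$-matrices attached to flags $F_1,\dots,F_m$ in $\C^N$ that have an open $\mathrm{GL}_N$-orbit and only scalar automorphisms. The flags are placed at points $p_1,\dots,p_m\in\C$, and $\chi$ is given by weights on their graded pieces. Precise statements are in Theorems~\ref{thm:rigid} and~\ref{thm:real}.

\begin{main}\label{C}
For these $r$-matrices and non-resonant weights, Theorem~\ref{A} applies. The module $\cE$ is a rigid Fuchsian equation, and $Q_M$ is defined by bounds on its local exponents. If the $p_j$ and $z_i$ are real and the weights are real and sufficiently antidominant, then $\Sigma_{\lambda,z}$ is reduced and all its operators $D_q$ have real coefficients.
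\end{main}

The examples include the hypergeometric equations ${}_NF_{N-1}$ and the Jordan--Pochhammer equations. For $N=2$ and three singular points, the Darboux transforms with prescribed apparent singularities were counted by Eremenko and Tarasov \cite{ET}.

The proof of Theorem~\ref{A} has two new steps, and neither requires a local analysis at $S$. First we show that irreducible eigenvalues deform isomonodromically with the points $z_i$. For this we tensor with a module of level one, as in the coset construction \cite{GKO}, and use the relation between $\bD$ and the Knizhnik--Zamolodchikov (KZ) equation found by Chervov and Talalaev \cite{CT}. The eigenvalues then sweep out an $M$-dimensional projective variety $Z$ inside $\PP(\cE)$. On $Z$ the Wronski map has degree $N^M\deg Z$, while there are at most $N^M$ eigenvalues. Hence $Z$ is linear and accounts for the whole spectrum. The passage to arbitrary $\lambda$ uses the Weyl modules of \cite{MTV1}.

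We do not treat other simple Lie algebras, elliptic $r$-matrices, twists by outer automorphisms, or the case in which all eigenvalues are reducible.

\section{Splittings and generalized $r$-matrices}\label{sec:split}

Put $t_p=x-p$ for finite $p$ and $t_\infty=1/x$. Consider
\[
L=\bigoplus_{p\in S}\fg(\!(t_p)\!),\qquad \Delta=\fg\ot R\subset L,\qquad W_0=t_\infty\fg[\![t_\infty]\!]\oplus\bigoplus_{p\ne\infty}\fg[\![t_p]\!].
\]
Then $L=\Delta\dotplus W_0$, and the residue pairing identifies $\Delta$ with the continuous dual of $W_0$. The functions $I_a/(x-y)$ with $y\in U$ span a dense subspace of $W_0$.

For $r$ of the form \eqref{eq:r}, let $W(r)\subset L$ be the closed span of the functions $r_a(\cdot,y)$. It is the graph of the continuous map $W_0\to\Delta$ defined by $\rho$. The first two assertions of the next lemma are a variant of the correspondence in \cite{AMS1}. The third goes back to \cite{St}.

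\begin{lemma}\label{lem:split}
The map $r\mapsto W(r)$ is a bijection from functions of the form \eqref{eq:r} onto the open subspaces of $L$ complementary to $\Delta$. The space $W(r)$ is a subalgebra if and only if $r$ solves the GCYBE. In that case $W(r)\subset\bigoplus_p\gamma_p\,\fg[\![t_p]\!]\,\gamma_p^{-1}$ for some $\gamma_p\in\mathrm{GL}_N(\C(x))$.
\end{lemma}

\begin{proof}
An open complement of $\Delta$ is the graph of a linear map $W_0\to\Delta$ with open kernel, that is, of an element of $\Delta\ot\Delta$.

Consider the coefficient of $I_a\ot I_b$ in the last two factors of the GCYBE, as a function of $x_1$. It is $[r_a(\cdot,x_2),r_b(\cdot,x_3)]$ minus the combination of the $r_c(\cdot,x_2)$ and $r_c(\cdot,x_3)$ with the same poles in $U$. It lies in $\Delta$, so it vanishes exactly when the bracket lies in $W(r)$.

Finally, the $\C[\![t_p]\!]$-span of the projection of $W(r)$ to $\fg(\!(t_p)\!)$ is a lattice closed under the bracket. For $f$ in this lattice, $\operatorname{ad}f$ has integral eigenvalues. As $\tr f=0$, so does $f$. By the PBW and Cayley--Hamilton theorems, the lattice generates an associative algebra that is finite over $\C[\![t_p]\!]$. This algebra preserves a lattice in $\C(\!(t_p)\!)^N$, which has a basis of rational vectors.
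\end{proof}

From now on $r$ is a generalized $r$-matrix and $W=W(r)$. Let $\widehat L=L\oplus\C K$ be the central extension with cocycle $\sum_p\operatorname{res}_p\tr(g\,df)$. The cocycle vanishes on $\Delta$ and on $W_0$. Put $\widehat W=W\oplus\C K$.

\begin{definition}
A \emph{critical character} is a Lie algebra homomorphism $\chi\colon\widehat W\to\C$ with $\chi(K)=-N$. The \emph{shift element} of a character $\eta$ of $W$ is $c(y)=\sum_a\eta(r_a(\cdot,y))I_a$.
\end{definition}

Critical characters exist by Lemma~\ref{lem:split}, because conjugation by the $\gamma_p$ lifts to $\widehat L$. Any two of them differ by a character of $W$. All these characters are continuous, since $[W,W]$ is open.

If $P$ is a smooth $\widehat W$-module, then $\Ind P=U(\widehat L)\ot_{U(\widehat W)}P$ is smooth and is free over $U(\Delta)$ on $P$. So for every $\Delta$-module $X$ the space of coinvariants is
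\begin{equation}\label{eq:coinv}
(X\ot\Ind P)_\Delta\cong X\ot P .
\end{equation}
We fix a critical character $\chi$ and put $\cN=\Ind\C_\chi$, with generator $1$.

\section{Bethe algebras}\label{sec:bethe}

Let $w$ be a polynomial with roots in $U$. Let $X$ be a finite-dimensional module over $\gl\ot R/(w)$ on which $\mathrm{Id}\ot R$ acts by scalars. Take $u\in U$ with $w(u)\ne0$. A function $A(x-u)^{-k}$ with $A\in\gl$ and $k\ge1$ acts on $X$ through $R/(w)$. It acts on $\cN$ through its traceless part, which lies in $W_0$. This defines a representation $\iota_u$ of $\mathfrak a=t^{-1}\gl[t^{-1}]$ on $X\ot\cN$, where $t=x-u$.

Let $e_{ab}(u)$ be the action of $E_{ab}/(u-x)$. Talalaev's operator \cite{Ta} is the column determinant
\[
\bD=\cdet\big(\delta_{ab}\partial-e_{ab}(u)\big)=\partial^N+\sum_{j=1}^N B_j(u)\partial^{N-j}.
\]
The matrix here is a Manin matrix, so its column determinant is alternating in the columns as well as the rows \cite{CM}. Cramer's rule then gives the observation of \cite{CT}:
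\begin{equation}\label{eq:cramer}
\psi_a'=\sum_be_{ab}(u)\psi_b\ \text{ for all }a\quad\Longrightarrow\quad\bD\psi_a=0\ \text{ for all }a.
\end{equation}

The next lemma is the construction of \cite{FFR,FFT}, applied to $\cN$.

\begin{lemma}\label{lem:bethe}
The operators $B_j(u)$ commute for all $j$ and $u$. They descend to $(X\ot\cN)_\Delta\cong X$.
\end{lemma}

\begin{proof}
Let $\mathfrak z\subset U(\mathfrak a)$ be the commutative algebra of singular vectors in the vacuum module of critical level. By \cite[Theorem~3.1]{CM}, the $B_j(u)$ and their derivatives are the images under $\iota_u$ of generators of $\mathfrak z$. So the Taylor coefficients at any one point commute, and the first claim follows by rationality in $u$.

Inserting the vacuum module at $u$ does not change the coinvariants. An element of $\mathfrak z$ is an endomorphism of that module, so it acts on the coinvariants. Moving it to the other factors shows that it acts by the image of its antipode under $\iota_u$. Reversing the order of the factors in each monomial does not change the column determinant of a Manin matrix. Hence $\mathfrak z$ is stable under the antipode, and the second claim follows.
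\end{proof}

The \emph{Bethe algebra} of $X$ is the subalgebra of $\End X$ generated by the $B_j(u)$. An \emph{eigenvalue} on $X$ is the image of $\bD$ under a character of this algebra. The construction is compatible with submodules and quotients. On $V_\lambda(z)$ we have $B_1=-\sum_i|\lambda_i|/(u-z_i)$.

We use the following result of \cite[Section~5]{MTV1} on the ordinary Gaudin model, in which there is no factor $\cN$. On a tensor product of evaluation modules, $\bD$ has at each $z_i$ a basis of power series solutions of orders $\lambda_{i,j}+N-j$, with coefficients in the Bethe algebra.

\begin{lemma}\label{lem:local}
Let $\mathfrak B$ be the Bethe algebra of $V_\lambda(z)$, and put $t=u-z_i$. Then $\bD$ has solutions $t^{\lambda_{i,j}+N-j}(1+O(t))$ in $\mathfrak B[\![t]\!]$ for $1\le j\le N$. In particular, every eigenvalue has these exponents at $z_i$, and its solutions continue holomorphically along $U$.
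\end{lemma}

\begin{proof}
The Laurent coefficients of the $B_j$ at $z_i$ are the images of fixed elements of $\End(V_{\lambda_i})\ot U(\mathfrak a)$, where $\mathfrak a$ acts on the other factors through $\iota_{z_i}$. The singularity is regular. The indicial polynomial is the Capelli determinant acting on $V_{\lambda_i}$, whose roots are the $\lambda_{i,j}+N-j$.

By the Frobenius recursion, the required solutions exist if and only if finitely many polynomials in the Laurent coefficients vanish. These polynomials are fixed elements of $\End(V_{\lambda_i})\ot U(\mathfrak a)$. By the result just quoted, they vanish when $\mathfrak a$ acts on any tensor product of evaluation vector representations. Such modules separate the elements of $U(\mathfrak a)$, so the polynomials are zero.
\end{proof}

We also need the KZ connection. Let $Y=\bigotimes_iY_i(z_i)$ be a product of evaluation $\gl$-modules, with $\mathrm{Id}$ acting on $Y_i$ by a scalar $\varepsilon_i$. Let $P$ be a smooth $\widehat W$-module of level $k$. On $Y\ot\Ind P$ put
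\[
h_i=\sum_{a,b}E_{ab}^{(i)}\,\frac{E_{ba}}{z_i-x},
\]
where the function $E_{ba}/(z_i-x)$ acts on all factors except $Y_i$.

\begin{lemma}\label{lem:KZ}
On the subspace $Y\ot P$, modulo the image of $\Delta$,
\begin{equation}\label{eq:h}
h_i\equiv\sum_{j\ne i}\frac{\varepsilon_i\varepsilon_j}{N(z_i-z_j)}-\sum_a\Big(\sum_{j\ne i}r_a(z_j,z_i)^{(j)}+\rho_a(z_i,z_i)^{(i)}+r_a(\cdot,z_i)|_P\Big)I_a^{(i)}.
\end{equation}
If $k=1-N$, then the operators $\nabla_i=\partial_{z_i}+h_i$ define a flat connection on the coinvariants.
\end{lemma}

\begin{proof}
Write $I_a/(z_i-x)=\rho_a(x,z_i)-r_a(x,z_i)$. The second term lies in $W$ and acts on $P$. The first lies in $\Delta$ and can be moved to $Y$. This gives \eqref{eq:h}.

The $\nabla_i$ commute by the usual computation for the KZ equation, since the cocycle vanishes on $W_0$. For $f\in\Delta$, the invariance of $\Omega$ gives
\[
[h_i,f]=\sum_af_a\,I_a^{(i)}-(k+N)f'(z_i)^{(i)},\qquad f_a(x)=\frac{[I_a,f(x)-f(z_i)]}{z_i-x}\in\Delta.
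\]
Here the term with $k$ comes from the cocycle, and the term with $N$ from the identity $\sum_a[I_a,b]I_a=-Nb$ in $U(\fg)$. Since $[\partial_{z_i},f]=f'(z_i)^{(i)}$, the operator $\nabla_i$ preserves the image of $\Delta$ when $k+N=1$.
\end{proof}

For $P=\C_\chi$, the residue of $B_2$ at $z_i$ is $-h_i$ plus a scalar. So \eqref{eq:h} shows that the Bethe algebra contains the Hamiltonians \eqref{eq:H}.

\section{Isomonodromy of the eigenvalues}

\begin{proposition}\label{prop:iso}
Fix $M$. Let $z$ range over the $M$-tuples of distinct points of $U$, and let $D$ range over the irreducible eigenvalues on $V=\bigotimes_i\C^N(z_i)$. Then the modules $\cD/\cD D$ fall into countably many isomorphism classes.
\end{proposition}

\begin{proof}
\emph{Step 1: a KZ system of finite rank.}
Let $\F$ be the tensor product over $p\in S$ of integrable highest weight modules of level one. For $p\ne\infty$ we take the vacuum module, and for $p=\infty$ the module with top component $\C^N$. The top component of $\F$ is $\C^N$, and $W_0$ annihilates it.

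The space of conformal blocks on $\PP^1$ for a pair of dual weights and any number of vacua is one-dimensional. By \cite[Proposition~2.3 and Section~4]{Be}, the pairing of $(\C^N)^*$ with the top component therefore extends to a $\Delta$-invariant functional $\omega_u$ on $(\C^N)^*(u)\ot\F$. Since $\F=U(\Delta)\C^N$, its values are rational in $u$.

Write each $\gamma_p$ of Lemma~\ref{lem:split} as a product of elements of $\mathrm{GL}_N(\C[\![t_p]\!])$ and a diagonal matrix of powers of $t_p$. Twisting by such elements permutes the integrable highest weight modules of level one. Hence $\widehat W$ acts locally finitely on $\F$. Choose a finite-dimensional $\widehat W$-submodule $\F'\subset\F$ containing the top component, and put $\cN'=\Ind(\C_\chi\ot\F')$. This module has level $1-N$ and maps naturally to $\cN\ot\F$.

Apply Lemma~\ref{lem:KZ} to $(\C^N)^*(u)\ot V\ot\cN'$, with $z_0=u$. We obtain a flat rational connection on the trivial bundle with fibre $(\C^N)^*\ot V\ot\F'$. For fixed $z$, the operator $\nabla_0$ makes its rational sections a $\cD$-module $\cH_z$ of finite rank. Its only singularities in $U$ are simple poles at the $z_i$.

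\emph{Step 2: $\cD/\cD D$ is a subquotient of $\cH_z^*$.}
Let $\ell$ be an eigencovector for $D$, viewed as a $\Delta$-invariant functional on $V\ot\cN$. Choose $v\in V$ with $\ell(v\ot1)=1$, and a point $u_0\in U$ different from the $z_i$. Let $e_a$ and $e^a$ be dual bases of $\C^N$ and $(\C^N)^*$. In the basis $e^a$, the operator $\nabla_0$ on $(\C^N)^*\ot V\ot\cN$ is the matrix $(\delta_{ab}\partial-e_{ab}(u))$.

Let $\psi^{(a)}=\sum_be^b\ot\psi^{(a)}_b$ be its formal horizontal section with value $e^a\ot v\ot1$ at $u_0$. By \eqref{eq:cramer}, the series
\[
f(u)=\sum_a\ell\big(\psi_a^{(a)}(u)\big)\in\C[\![u-u_0]\!]
\]
satisfies $Df=0$. Also $f(u_0)=N\ne0$. As $D$ is irreducible, $\cD f\cong\cD/\cD D$.

Now let $s(u)$ be the formal horizontal section of $(\C^N)^*\ot V\ot\cN'$ with value $\sum_ae^a\ot v\ot(1\ot e_a)$ at $u_0$. Since $W_0$ annihilates the top of $\F$, its image in $(\C^N)^*\ot V\ot\cN\ot\F$ is $\sum_a\psi^{(a)}\ot e_a$. The functional $\ell\ot\omega_u$ is $\Delta$-invariant and rational in $u$, so it defines an element of $\cH_z^*$. Its value on $s$ is $f$. Pairing with $s$ is thus a $\cD$-homomorphism $\cH_z^*\to\C(\!(u-u_0)\!)$ whose image contains $\cD f$.

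It follows that the dual of $\cD/\cD D$ is a composition factor of $\cH_z$. By Lemma~\ref{lem:local}, it has trivial monodromy at the $z_i$.

\emph{Step 3: such composition factors do not vary with $z$.}
Fix $z^0$ and small disjoint closed discs in $U$ centred at the $z^0_i$. Let $C\subset\PP^1$ be their complement, and let $z$ be close to $z^0$.

By \eqref{eq:h}, for $i\ge1$ the operator $\nabla_i$ depends on $u$ only through the scalar $1/(u-z_i)$ and the matrices $r_a(u,z_i)$. These matrices lie in $W$. So by Lemma~\ref{lem:split}, $\nabla_i$ is holomorphic at $u=p\in S$ after the gauge transformation $\gamma_p(u)$, which does not depend on $z$. Parallel transport from $z$ to $z^0$ therefore gives an isomorphism of meromorphic connections $\cH_z|_C\cong\cH_{z^0}|_C$.

A flat meromorphic subbundle over $C$ extends over the punctured discs. It is meromorphic at the punctures because the singularities there are regular, so it is rational. Hence a composition factor of $\cH_z$ is isomorphic over $C$ to a composition factor of $\cH_{z^0}$. If the monodromy around the discs is trivial, then the horizontal sections of both factors are meromorphic in the discs. The isomorphism then extends to $\PP^1$ and is rational.

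Countably many such neighbourhoods cover the configuration space, and each $\cH_{z^0}$ has finite length.
\end{proof}

To move irreducibility between special and generic parameters we use Gauss's lemma. We call a property \emph{very general} if it holds outside a countable union of proper closed subsets.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item Let $k\supset\C$ be a discretely valued field with residue field $\C$, and give $k(u)$ the Gauss valuation. Let $\delta=\varepsilon\partial$, where $\varepsilon=1$ or $\varepsilon$ is a non-zero element of the maximal ideal. If a monic element of $k(u)[\delta]$ with integral coefficients factors, then so does its reduction. The reduction lies in $\cD$ in the first case and in $\C(u)[\xi]$ in the second.
\item Let $D(s)$ be a family of monic operators over an irreducible affine variety $T$, with coefficients in $R\ot\cO(T)$ divided by powers of a monic polynomial in $\cO(T)[u]$. If one member is irreducible, then so is a very general member.
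\end{enumerate}
\end{lemma}

\begin{proof}
In both cases of (1) the reduction ring is a domain. So the valuation is multiplicative on operators, and monic factors have integral coefficients.

For (2), bound the degrees of the coefficients of the factors. This exhibits the reducible members as a countable union of constructible sets. Suppose that one of these sets is dense. Any $s_0\in T$ lies on an irreducible curve that meets its interior. The family factors over a finite extension of the function field of this curve, so $D(s_0)$ factors by (1).
\end{proof}

\section{Wronski maps}

Let $\cE$ and $\cS$ be attached to an irreducible eigenvalue as in the introduction. The Wronskian of a basis of $\cS$ is a polynomial, by the formula for $B_1$. So $\Wr\colon\cE\to\C(u)$ is a homogeneous polynomial map of degree $N$, and it vanishes only at $0$.

The operator $D_q$ generates the annihilator of $q$. Hence the monic operators $D$ with $\cD/\cD D\cong\cE$ are exactly the $D_q$. By Schur's lemma, for $q\neq0$ and $\tilde q\in\cE$,
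\begin{equation}\label{eq:schur}
D_q\,\tilde q=0\quad\Longrightarrow\quad\tilde q\in\C q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
In Steps 1--4, let $M$ be the value of $|\lambda|$ for which $D_0$ occurs.

\emph{Step 1: the family of Weyl modules.}
Let $\cP\subset\PP^M$ be the set of monic polynomials of degree $M$ with all roots in $U$, and put $A=\cO(\cP)$. Following \cite{MTV1}, consider
\[
\cV=\big((\C^N\ot R)^{\ot M}\big)^{\mathfrak S_M}.
\]
This is a projective $A$-module of rank $N^M$ with an $A$-linear action of $\gl\ot R$. Its fibre $\cV_w$ at $w=\prod_i(u-z_i)^{m_i}$ is a module of the kind considered in Section~\ref{sec:bethe}. The composition factors of $\cV_w$ are exactly the $V_\lambda(z)$ with $|\lambda_i|=m_i$ \cite[Section~2]{MTV1}. If the roots are simple, then $\cV_w=\bigotimes_i\C^N(z_i)$.

The operators $w(u)^jB_j(u)$ on the fibres come from elements of $R\ot\End_A\cV$. Let $\cB$ be the $A$-algebra generated by their coefficients. It is commutative, and it is finite and torsion-free over $A$. So each irreducible component of $\Spec\cB$ has dimension $M$ and maps onto $\cP$. The points over $w$ are the eigenvalues on $\cV_w$. An eigenvalue determines $w$, since $B_1=-w'/w$.

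\emph{Step 2: the eigenvalues form a linear space.}
Let $T$ be a component containing $D_0$. By Lemma~\ref{lem:gauss}, a very general point of $T$ is irreducible. By Proposition~\ref{prop:iso}, one isomorphism class of modules occurs on a subset of $T$ that is not contained in a countable union of proper closed subsets. Represent this class by an eigenvalue, and let $\cE$ and $\cS$ refer to that eigenvalue for now.

The points of this subset are operators $D_q$ for which $q\cS$ is holomorphic along $U$. By Cramer's rule, such $q$ lie in a finitely generated $R$-module, which has countable dimension over $\C$. So there is a finite-dimensional $Q\subset\cE$ such that the $D_q$ with $q\in Q$ include a dense subset of $T$.

The set $\{(q,D)\in\PP(Q)\times T:D=D_q\}$ is closed. Both of its projections are injective, the second by \eqref{eq:schur}. Choose an irreducible component that maps onto $T$, and let $Z\subset\PP(Q)$ be the closure of its image. Then $\dim Z=M$.

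For $q$ in a dense open subset of $Z$, the operator $D_q$ is an eigenvalue on some $\cV_w$, and $\Wr(q)$ is proportional to $w$. Hence $\Wr$ maps the cone over $Z$ to polynomials of degree at most $M$. It has no non-trivial zero, so it defines a morphism $Z\to\PP^M$ by forms of degree $N$. This morphism is finite of degree $N^M\deg Z$.

For generic $w$, the $N^M\deg Z$ points of the fibre give distinct eigenvalues on $\cV_w$. This space has dimension $N^M$. Therefore $\deg Z=1$, so $Z=\PP(Q_M)$ for a subspace $Q_M$ of dimension $M+1$. The functions in $q\cS$ are holomorphic along $U$ for a dense set of $q\in Q_M$, hence for all of them. This proves assertion~1.

The count also shows that the generic spectrum is simple and lies entirely in $T$. As $\cB$ is torsion-free, it is a domain.

\emph{Step 3: $\cV$ has rank one over $\cB$.}
Put $Z^\circ=\Wr^{-1}(\cP)$. This variety is smooth, affine and finite over $\cP$. The map $q\mapsto D_q$ defines a finite dominant morphism $Z^\circ\to\Spec\cB$. By \eqref{eq:schur} it is injective.

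It is also injective on tangent vectors. Indeed, if $D_{q+\epsilon\tilde q}=D_q$ with $\epsilon^2=0$, then $D_q\tilde q=0$, so $\tilde q\in\C q$. The morphism is therefore a closed immersion, and hence an isomorphism. In particular $D_0$ is one of the $D_q$, so $\cE\cong\cD/\cD D_0$.

The module $\cV$ is projective over $A$, so it is maximal Cohen--Macaulay over the regular ring $\cB=\cO(Z^\circ)$. By the Auslander--Buchsbaum formula it is projective over $\cB$. Its rank is one, because $\cV$ and $\cB$ both have rank $N^M$ over $A$. Thus $\cV_w$ is the regular representation of $\cB_w=\cO(\Wr^{-1}(w))$. This algebra is a complete intersection, so $\cV_w^*\cong\cV_w$.

\emph{Step 4: arbitrary $\lambda$.}
Let $V=V_\lambda(z)$ with $|\lambda|=M$, let $\mathfrak B$ be its Bethe algebra, and put $w=\prod_i(u-z_i)^{|\lambda_i|}$. By Lemma~\ref{lem:local}, non-isomorphic composition factors of $\cV_w$ have no common eigenvalue. So $\cV_w$ has a non-zero direct summand, as a $\cB_w$-module, with a filtration whose quotients are all isomorphic to $V$.

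Hence $V$ is both a quotient and a submodule of $\cV_w$. Then $V$ and $V^*$ are both cyclic, which proves assertion~3. Moreover, $\Spec\mathfrak B$ is a closed subscheme of $\PP(Q_M)$ of length $\dim V$.

It remains to identify this subscheme. Taking the jets of $q\cS$ at $z_i$ defines a morphism
\[
\pi_i\colon\PP(Q_M)\to\mathrm{Gr}\big(N,\C[t]/(t^{M+N})\big),\qquad t=u-z_i .
\]
It is well defined because $\Wr(q)$ vanishes to order at most $M$. It pulls the tautological bundle back to $\cO(-1)^{\oplus N}$. By definition, $\Sigma_{\lambda,z}$ is the scheme-theoretic intersection of the preimages of the Schubert varieties of types $\lambda_i$.

Over $\mathfrak B$, the functions in $q\cS$ solve $\bD$. So they are $\mathfrak B$-linear combinations of the $N$ solutions in Lemma~\ref{lem:local}. This gives $\Spec\mathfrak B\subset\Sigma_{\lambda,z}$ as schemes.

On the other hand, all points of $\Sigma_{\lambda,z}$ lie in $\Wr^{-1}(w)$, so it is finite. Schubert varieties are Cohen--Macaulay, so its length is the intersection number \cite[Chapters~7 and~14]{Fu}. This number is
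\[
\prod_is_{\lambda_i}(1,\dots,1)=\dim V,
\]
where $s_{\lambda_i}$ is the Schur polynomial in $N$ variables. The two schemes are therefore equal, which proves assertion~2.

\emph{Step 5: the other values of $M$.}
Tensoring with the one-dimensional module $\Lambda^N\C^N(z')$ conjugates $\bD$ by $u-z'$. So the module of any eigenvalue for $M$ also occurs for $M+N$. This carries the hypothesis upwards. It also carries it downwards, because Step~3 shows that all eigenvalues for $M+N$ have the same irreducible module. Thus Steps 1--4 apply to every $M\equiv d$, with the same $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix one module $V=V_\lambda(z)$ for each residue $d$, and use the character $\chi+t\eta$. Extend $\eta$ to $L$ by zero on $\Delta$.

For $f_1,\dots,f_k\in L$, the class of $v\ot f_1\cdots f_k1$ in $V$ is a polynomial in $t$ of degree at most $k$. Its coefficient of $t^k$ is $\eta(f_1)\cdots\eta(f_k)v$. This follows by induction on $k$: move the $\Delta$-part of $f_1$ to $V$ and commute its $W$-part to the right. Consequently
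\[
B_j(u)=t^jb_j(u)\,\mathrm{Id}+O(t^{j-1}),\qquad\text{where }\ \xi^N+\sum_jb_j(u)\xi^{N-j}=\det(\xi+c(u)).
\]

As $t$ varies, the eigenvalues on $V$ form a curve that is finite over the $t$-line. Suppose that uncountably many of them are reducible. As in the proof of Lemma~\ref{lem:gauss}, the eigenvalue $D$ on some component then factors over $k(u)$, where $k$ is a finite extension of $\C(t)$. Choose a place of $k$ over $t=\infty$. Then $t^{-N}D$ is monic in $\delta=t^{-1}\partial$, has integral coefficients, and reduces to $\det(\xi+c(u))$. This contradicts Lemma~\ref{lem:gauss}(1).
\end{proof}

\begin{example}
Take $S=\{0,\infty\}$ and $W=(\mathfrak b_++t_0\fg[\![t_0]\!])\oplus(\mathfrak n_-+t_\infty\fg[\![t_\infty]\!])$. Then
\[
r=\frac{\Omega}{x-y}+\frac1y\sum_{a>b}E_{ab}\ot E_{ba}.
\]
Let $\chi$ be given by any character of $\mathfrak b_+$. Let $\eta$ be the character of the second summand with non-zero values $a_k$ on $E_{k+1,k}$ and $a_0$ on $t_\infty E_{1N}$. Its shift element is $a_0E_{N1}+u^{-1}\sum_ka_kE_{k,k+1}$. The characteristic polynomial $\xi^N-a_0\cdots a_{N-1}u^{1-N}$ is irreducible.

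Dilations of $x$ and conjugations by diagonal matrices fix $W$ and $\chi$, and they act transitively on these $\eta$. So there are no exceptional values: Theorem~\ref{A} applies to every $\chi+\eta$ and every $d$.
\end{example}

\section{Splittings from flags and rigid Fuchsian equations}

Let $F_1,\dots,F_m$ be partial flags in $\C^N$. Write $F_{j,1}\subset F_{j,2}\subset\cdots$ for the subspaces of $F_j$, $m_{j,a}$ for the dimensions of its graded pieces, and $\mathfrak p_j\subset\fg$ for its stabilizer. Assume that
\begin{equation}\label{eq:open}
\fg\longrightarrow\bigoplus_j\fg/\mathfrak p_j\quad\text{is bijective}.
\end{equation}
This says that the flags form an exceptional representation of a star-shaped quiver. Two complete flags and a line in general position are an example, and so are $N+1$ general lines. They lead to ${}_NF_{N-1}$ and to the Jordan--Pochhammer equation respectively.

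Take $S=\{p_1,\dots,p_m,\infty\}$. By \eqref{eq:open}, the subalgebra
\[
W=\fg[\![t_\infty]\!]\oplus\bigoplus_j\big(\mathfrak p_j+t_{p_j}\fg[\![t_{p_j}]\!]\big)
\]
is complementary to $\Delta$. Define $\theta_j\in\End\fg$ by requiring $\sum_j\theta_j(b_j)\equiv b_k\bmod\mathfrak p_k$ for all $k$ and all $b_j\in\fg$. The corresponding $r$-matrix is
\[
r(x,y)=\frac{\Omega}{x-y}+\sum_j\frac{(\theta_j\ot1)\Omega}{y-p_j}.
\]
The cocycle vanishes on $W$. So weights $\mu_{j,a}\in\C$ with $\sum_am_{j,a}\mu_{j,a}=0$ define a critical character
\[
\chi(f)=\sum_{j,a}\mu_{j,a}\tr\big(f(p_j)\mid F_{j,a}/F_{j,a-1}\big).
\]

\subsection{The spectrum}

Call $\mu$ \emph{non-resonant} for $M$ if $\mu_{j,a}-\mu_{j,b}\notin\mathbb Z$ for $a\ne b$, and
\begin{equation}\label{eq:nr}
\sum_{j,a}m'_{j,a}\mu_{j,a}-\frac{N'M}{N}\notin\mathbb Z
\end{equation}
for all integers $0<N'<N$ and $0\le m'_{j,a}\le m_{j,a}$ such that $\sum_am'_{j,a}=N'$ for every $j$. The condition depends only on $M$ modulo $N$.

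It excludes only countably many hyperplanes. Indeed, the sum in \eqref{eq:nr} vanishes identically only if $m'=(N'/N)m$. In that case $N$ and all the $m_{j,a}$ have a common divisor greater than one. This is impossible, because \eqref{eq:open} gives
\begin{equation}\label{eq:dim}
\sum_j\sum_{a<b}m_{j,a}m_{j,b}=N^2-1 .
\end{equation}
Put $\nu_{j,a}=\mu_{j,a}+\sum_{b>a}m_{j,b}$.

\begin{theorem}\label{thm:rigid}
Let $\mu$ be non-resonant for $M$. Then Theorem~\ref{A} applies with $d\equiv M$. The module $\cE$ is Fuchsian and rigid. Its monodromy at $\infty$ is scalar. Its monodromy at $p_j$ is semisimple, with eigenvalues $e^{2\pi i\mu_{j,a}}$ of multiplicities $m_{j,a}$.

The space $Q_M$ consists of all $q\in\cE$ such that $q\cS$ is holomorphic along $U$, lies in $\bigoplus_a(u-p_j)^{\nu_{j,a}}\C\{u-p_j\}$ near each $p_j$, and lies in $u^{M/N+N-1}\C\{u^{-1}\}$ near $\infty$.
\end{theorem}

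\begin{proof}
The submodule $U(W_0)1\subset\cN$ is the tensor product of the parabolic Verma modules $\mathsf M_j$ of highest weights $\mu_j$, evaluated at the $p_j$. On $\cX=V_\lambda(z)\ot\bigotimes_j\mathsf M_j$, the operator $\bD$ is that of the ordinary Gaudin model, so it is Fuchsian.

Its indicial polynomial at $p_j$ is the Capelli determinant acting on $\mathsf M_j$. The roots are $\nu_{j,a}+k$ with $0\le k<m_{j,a}$. At $\infty$ it is the Capelli determinant of the diagonal action \cite[Section~2]{MTV1}. An eigencovector is $\fg$-invariant, and $\mathrm{Id}$ acts by $M$. So the leading powers of the solutions of an eigenvalue are $u^{M/N+k}$ with $0\le k<N$.

The local monodromies on an invariant subspace have determinants with product one. By \eqref{eq:nr}, there is no proper non-zero invariant subspace. So all eigenvalues are irreducible, and Theorem~\ref{A} applies.

Let $E_M$ be the Deligne extension of $\cE$ whose sections satisfy the conditions in the statement, with powers of logarithms allowed at the points of $S$. Its degree is minus the sum of its exponents. By \eqref{eq:dim},
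\[
\deg E_M=M+N(N-1)-\sum_{j,a}m_{j,a}\nu_{j,a}=M+1-N .
\]
For generic $q\in Q_M$, the operator $D_q$ is an eigenvalue and has the exponents found above. Hence $Q_M\subset H^0(E_M)$.

Now $E_{M+N}=E_M(\infty)$. So after adding a large multiple of $N$ to $M$, the bundle $E_M$ is globally generated and $h^0(E_M)=M+1$. Then $Q_M=H^0(E_M)$. If the monodromy at $p_j$ were not semisimple, then for generic $q\in Q_M$ some function in $q\cS$ would have a logarithm in its coefficient of $(u-p_j)^{\nu_{j,a}}$. This would make $\nu_{j,a}$ a multiple root of the indicial polynomial of $D_q$, which it is not. The same argument applies at $\infty$. So no logarithms occur in $\cE$.

Return to arbitrary $M$. For non-zero $q\in H^0(E_M)$, the exponents of $q\cS$ at the points of $S$ are now at least those of an eigenvalue. So $\Wr(q)$ is a polynomial of degree at most $M$. As $\Wr$ has no non-trivial zero, $h^0(E_M)\le M+1$. Therefore $Q_M=H^0(E_M)$.

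Finally, \eqref{eq:dim} gives $\sum_{j,a}m_{j,a}^2=(m-2)N^2+2$. This is Katz's criterion for the rigidity of an irreducible local system \cite[Theorem~1.1.2]{Ka}.
\end{proof}

\subsection{Real Wronskians}

For $\kappa\in\mathbb Z$ put
\[
\mu^\kappa_{j,a}=\mu_{j,a}-\kappa\Big(\sum_{b>a}m_{j,b}-\sum_{b<a}m_{j,b}\Big).
\]
This shift preserves non-resonance and the local monodromies. By rigidity it preserves $\cE$.

\begin{theorem}\label{thm:real}
Let the $p_j$ be real, and let $\mu$ be real and non-resonant for $M$. For all sufficiently large $\kappa$, the following holds for the weights $\mu^\kappa$. If $|\lambda|=M$ and the $z_i$ are real, then $\Sigma_{\lambda,z}$ consists of $\dim V_\lambda(z)$ reduced points, and all its operators $D_q$ are real. In particular, if $q\in Q_M$ and $\Wr(q)$ has $M$ real roots in $U$, counted with multiplicity, then $D_q$ has real coefficients.
\end{theorem}

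\begin{proof}
Put $V=V_\lambda(z)$. By Theorem~\ref{A}, it suffices to find a positive definite Hermitian form on $V$ for which the $B_j(u)$ are self-adjoint for real $u$. The reduction to self-adjointness is the one used in \cite{MTV2}. We construct the form by averaging over $G=\mathrm{SL}_N(\C)$.

Let $\xi_{j,a}$ be a Pl\"ucker vector of $F_{j,a}$, and put
\[
\Phi_j(\gamma)=\prod_a\|\gamma\xi_{j,a}\|^{2(\mu^\kappa_{j,a}-\mu^\kappa_{j,a+1})},\qquad\Phi=\prod_j\Phi_j,
\]
where $a$ runs over the proper subspaces of the flag. For $b\in U(\fg)$, let $\partial_b$ be the corresponding left-invariant holomorphic differential operator on $G$. Then $\partial_b\Phi_j=\chi(b)\Phi_j$ for $b\in\mathfrak p_j$. So the formula
\[
(b1,b'1)_\gamma=\partial_b\overline{\partial_{b'}}\,\Phi_j(\gamma)
\]
defines a Hermitian form on $\mathsf M_j$. On each $V_{\lambda_i}$, take the form $(\gamma v,\gamma v')$ given by the unitary structure. The product form on $\cX$ satisfies
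\begin{equation}\label{eq:der}
\partial_b(X,X')_\gamma=(bX,X')_\gamma,\qquad\overline{\partial_b}(X,X')_\gamma=(X,bX')_\gamma\qquad(b\in\fg).
\end{equation}

The form on each factor is unchanged when $\gamma$ is multiplied on the left by $\mathrm{SU}_N$. It is therefore invariant under the compact form $\gamma^{-1}\mathfrak{su}_N\gamma$. The $B_j(u)$ commute with $\gl$, have real coefficients for real $u$, and are fixed by the anti-involution $E_{ab}\mapsto E_{ba}$ \cite[Section~3]{MTV2}. So they are self-adjoint on $\cX$ for every $\gamma$.

Let $\cX_k\subset\cX$ be the part of PBW degree at most $k$ in the $\mathsf M_j$. For $X,X'\in\cX_{N+1}$, the function $(X,X')_\gamma$ is bounded by a constant times $\Phi(\gamma)\|\gamma\|^{k_0}$, where $k_0$ does not depend on $\kappa$. We claim that this bound is integrable for large $\kappa$.

Consider the product of the flag varieties, with its base point $F=(F_j)$. The determinant of the action of $\fg$ on the tangent bundle is a $G$-invariant anticanonical section $\sigma$. By \eqref{eq:open}, its non-vanishing locus is the open orbit, which is isomorphic to $\mathrm{PGL}_N$. For an $\mathrm{SU}_N$-invariant metric,
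\[
\|\sigma(\gamma F)\|^2=\mathrm{const}\cdot\prod_{j,a}\|\gamma\xi_{j,a}\|^{-2(m_{j,a}+m_{j,a+1})}.
\]
So $\Phi$ is at most $\|\sigma\|^{2\kappa}$ times a constant and a fixed power of $\|\gamma\|$. A regular function on the open orbit is bounded by a constant times a power of $\|\sigma\|^{-1}$, and hence so is $\|\gamma\|$. Finally, $\|\sigma\|^2d\gamma$ descends to a smooth volume form on the compact product of flag varieties. This proves the claim.

Define $\langle X,X'\rangle=\int_G(X,X')_\gamma\,d\gamma$ on $\cX_N$. By \eqref{eq:der} and the invariance of Haar measure, $\fg\cX_{N-1}$ lies in the radical of this form. By \eqref{eq:open}, we have $\cX_N=V\ot1+\fg\cX_{N-1}$. So $B_j(u)(v\ot1)$ is congruent to $(B_j(u)v)\ot1$ modulo the radical. The $B_j(u)$ are therefore self-adjoint on $V$ for the form
\[
\langle v,v'\rangle=\int_G\Phi(\gamma)\,(\gamma v,\gamma v')\,d\gamma,
\]
which is positive definite. The bound on $\kappa$ does not depend on $z$, and there are only finitely many $\lambda$ with non-zero entries and $|\lambda|=M$.

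For the last assertion, note that such a $q$ lies in the $\Sigma_{\lambda,z}$ defined by the roots of $\Wr(q)$ and the exponents of $q\cS$ there.
\end{proof}

\end{document}
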